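\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\oX}{\overline{X}{}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\x}{\times}

\title[Mixed Hodge polynomials of $\SL(2,\CC)$-character varieties]{Mixed Hodge polynomials of the $\SL(2,\CC)$-character varieties of punctured surfaces}
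\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the mixed Hodge numbers, in ordinary and in compactly supported cohomology, of the $\SL(2,\CC)$-character varieties of a once-punctured surface, for every genus and every holonomy. This includes both Jordan types and the singular variety with trivial holonomy, and it refines the E-polynomials of Mart\'{\i}nez and Mu\~noz. We extend the computation to any number of punctures with arbitrary conjugacy classes, with no genericity assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g$ and let $G=\SL(2,\CC)$. Prescribing a holonomy $C\in G$ around one point of $\Sigma$ leads to the character variety
$$
\cM_C=\Big\{(A_1,B_1,\ldots,A_g,B_g)\in G^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=C\Big\}/\!/\Stab(C).
$$
Up to conjugation, $C$ is $\pm\Id$, a Jordan block $J_\pm$ with eigenvalue $\pm1$, or $\xi_\lambda=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda\ne0,\pm1$. For $C\ne\Id$ the group $\Stab(C)/\pm\Id$ acts freely and, as in \cite{MM}, $\cM_C$ means the smooth orbit space. The affine quotient $\cM_{\Id}$ is singular.

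Mart\'{\i}nez and Mu\~noz \cite{MM}, building on \cite{LMN}, found the E-polynomials of all five spaces. They also showed that these spaces are of balanced type, that is, only Hodge types $(p,p)$ occur. E-polynomials were later obtained in rank three by Baraglia and Hekmati \cite{BH}, and for several punctures by Gonz\'alez-Prieto \cite{GP}. An E-polynomial is an alternating sum over cohomological degrees, so it determines neither the Betti numbers nor the mixed Hodge numbers.

Less is known about these finer invariants. For $\cM_{-\Id}$ they are given by \cite{Hi,HT,HRV,dCHM}. For $\cM_{\xi_\lambda}$ the Betti numbers are due to Boden and Yokogawa \cite{BY}, and the mixed Hodge numbers are predicted by a conjecture of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}. This conjecture has versions for the intersection cohomology attached to closures of conjugacy classes \cite{Le}, and for stacks with non-generic semisimple classes \cite{Sc}. Neither version covers $\cM_{J_\pm}$ or the variety $\cM_{\Id}$. For $\cM_{\Id}$, the ordinary Betti numbers were computed by Daskalopoulos, Wentworth and Wilkin \cite{DWW}, and the intersection Betti numbers and intersection E-polynomial by Mauri \cite{Ma}. Further results in genus one and two appear in \cite{LMN,LM,FM}.

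Here we compute all the mixed Hodge numbers. For $Z$ of balanced type and dimension $d$, put
$$
H(Z)=\sum_{j,p}\dim\Gr^W_{2p}H^j(Z)\,q^pt^j,\qquad
H^\vee(Z)=\sum_{j,p}\dim\Gr^W_{2p}H_c^j(Z)\,q^{d-p}t^{2d-j}.
$$
The E-polynomial is $q^dH^\vee(Z)(q^{-1},-1)$, and $H^\vee(Z)=H(Z)$ if $Z$ is smooth. We use the abbreviations
$$
s=qt,\qquad u=qt^2,\qquad [a]=\sum_{0\le i<a}s^{2i},\qquad \{f\}_\pm=\tfrac12\big(f(q,t)\pm f(-q,t)\big),
$$
$$
L=(1+s)^{2g}=\sum_{i=0}^gL_i,\qquad L_i=\Big(\tbinom{2g}{i}-\tbinom{2g}{i-2}\Big)s^i\,[g-i+1],
$$
and we define
\begin{align*}
F_n&=\frac{(1+su)^{2g}}{(1-s^2)(1-u^2)}+\frac{u^{2g-2}s^{2n}(1+qs)^{2g}}{(1-s^2)(1-q^2)}-\Big\{\frac{u^{2g-2+n}L}{(1-q)(1-u)}\Big\}_+ ,\\
Q_n&=\sum_{i=0}^{2g}\tbinom{2g}{i}(su)^i\,[3g-2+n-2i],\\
\Phi_n&=Q_n+t^{-1}\big(Q_n-F_n+u^2F_{n-1}\big).
\end{align*}

\begin{thm}\label{thm:main}
For every $g\ge1$,
\begin{align*}
H(\cM_{-\Id})&=F_0+(2^{2g}-1)\{u^{2g-2}(1+s)^{2g-2}\}_-,\\
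H(\cM_{\xi_\lambda})&=F_1+uF_0+(2^{2g}-1)\,u^{2g-1}(1+s)^{2g-2},\\
H(\cM_{J_-})&=\Phi_1+(2^{2g}-1)\{u^{2g-1}(1+s)^{2g-1}\}_-,\\
H(\cM_{J_+})&=\Phi_1+(2^{2g}-1)\{u^{2g-1}(1+s)^{2g-1}\}_++\{u^{2g-2}L\}_-.
\end{align*}
For $g\ge2$, put $\Theta=F_0+(2^{2g}-1)\{u^{2g-2}(1+s)^{2g-2}\}_+$. Then
\begin{align*}
H^\vee(\cM_{\Id})&=\Theta-\{u^{2g-3}L\}_++t^{-1}\Big(2^{2g}u^{4g-4}+\sum_{j=2g-2}^{4g-7}\{u^jL\}_+\Big)\\
&\qquad-\mathbf 1_{g\ge3}\,(1+t^{-1})\,u^{2g-2}[g],\\
H(\cM_{\Id})&=\Theta-2^{2g}u^{2g-2}-\sum_{j=1}^{2g-3}\{u^jL\}_++(1+t)\sum_{0<j<i\le g}\{u^jL_i\}_+ .
\end{align*}
\end{thm}

For $g=1$ one has $\cM_{\Id}=(\CC^*)^2/\mathbb Z_2$, and both polynomials are $1+s^2$. The first formula of Theorem \ref{thm:main} is known, and the second is the one predicted in \cite{HLRV}. Our main contribution is the other four. Setting $t=-1$ recovers \cite[Theorem 2]{MM}.

The method works for any $g\ge0$ and any number of punctures. Central holonomies combine into a sign $\varepsilon=\pm1$. So the general representation variety is
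\begin{equation}\label{eqn:X}
X=\Big\{(A_i,B_i,C_j)\in G^{2g+n}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=\varepsilon\,C_1\cdots C_n\Big\},
\end{equation}
where $n=m+k$, the matrix $C_j$ is conjugate to $\xi_{\lambda_j}$ for $j\le m$, and the last $k$ matrices are conjugate to $J_+$. Put
$$
N=2g-2+n,\qquad d=6g-6+2n,\qquad r=\#\Big\{\sigma\in\{\pm1\}^m\ \Big|\ \prod\lambda_j^{\sigma_j}=\varepsilon\Big\}.
$$
Write $\langle f\rangle_\pm=\{f\}_\pm$ if $m=0$, and $\langle f\rangle_\pm=f/2$ if $m>0$. For the stack $[X/G]$ we define $H^\vee$ using the expected dimension $d$.

\begin{thm}\label{thm:stack}
The compactly supported cohomology of $[X/G]$ is of balanced type. If $k=0$, then
$$
H^\vee([X/G])=\Theta_m+r\Big\langle\frac{u^{N-1}L}{1-u}\Big\rangle_-,
$$
where $\Theta_m=\sum_i\binom miu^iF_{m-i}+(2^{2g}-1)2^m\langle u^N(1+s)^{2g-2}\rangle_\varepsilon$. If $k\ge1$, then
\begin{align*}
H^\vee([X/G])={}&\sum_{i,j}\tbinom mi\tbinom{k-1}{j}u^i(su)^j\,\Phi_{n-i-j}+(2^{2g}-1)2^m\langle u^N(1+s)^{2g-2+k}\rangle_\varepsilon\\
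&+r\langle u^{N-1}(1+s)^{2g-1+k}\rangle_- .
\end{align*}
\end{thm}

When $\PGL(2,\CC)$ acts freely, for instance when $r=0$, this is the mixed Hodge polynomial of the smooth orbit space. If $k=0$ and $r>0$, there is also a singular affine quotient $\cM=X/\!/G$. It is $\cM_{\Id}$ when $m=0$, and a point when $m>0$ and $N\le1$. The next result covers the remaining cases.

\begin{thm}\label{thm:sing}
Let $k=0$, $m>0$, $r>0$ and $N\ge2$. Let $\eta$ be the Hilbert function of the set of $r/2$ points $[\sigma]\in\PP^{m-1}$ with $\prod\lambda_j^{\sigma_j}=\varepsilon$, extended by $\eta(j)=0$ for $j<0$. Then $H^*(\cM)$ and $H_c^*(\cM)$ are of balanced type, and
\begin{align*}
H^\vee(\cM)&=\Theta_m-\frac r2u^{N-1}L+\frac r2\,t^{-1}\sum_{j=N}^{2N-3}u^jL-\mathbf 1_{N\ge3}\,(1+t^{-1})\,u^N[g],\\
H(\cM)&=\Theta_m-\frac r2\sum_{j=1}^{N-1}u^jL+(1+t)\sum_{j=1}^{N-1}\sum_{i=0}^g\Big(\frac r2-\eta(j-i)\Big)u^jL_i .
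\end{align*}
\end{thm}

The Hilbert function is really needed. In Section \ref{sec:top} we give two such varieties with the same compactly supported mixed Hodge numbers and different Betti numbers.

The proof starts by choosing an eigenline at each puncture. This produces smooth varieties whose cohomology does not depend on the eigenvalues, even at non-generic values. Monodromy then determines their cohomology ring, by induction on the number of punctures. The Jordan cases are governed by multiplication by one class in this ring, and the singular cases by the restriction and Gysin maps of the reducible locus.

Moving eigenvalues and using Springer theory follows Mellit \cite{Me2} and Letellier \cite{Le}. Lemma \ref{lem:split} is an elementary rank two counterpart of cohomological integrality \cite{DHS}. The last step of Section \ref{sec:ord} adapts the computation of Cappell, Lee and Miller \cite{CLM} for $\mathrm{SU}(2)$. Our induction starts from the rank two relations of \cite{HT}, and we obtain no result in higher rank.

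\section{Mixed Hodge polynomials}\label{sec:prelim}

Cohomology has rational coefficients. Equivariant groups get their mixed Hodge structures from finite-dimensional approximations of the Borel construction. The algebraic maps and sheaf decompositions below respect them, up to Tate twists \cite{Sa}. The functor $\Gr^W$ is exact and multiplicative, so we pass to it freely when computing kernels and images. Balanced type is preserved by subquotients and extensions, so it will follow from the exact sequences that we use.

For a graded mixed Hodge structure $V$ of balanced type, let
$$
h(V)=\sum\dim\Gr^W_{2p}V^j\,q^pt^j,\qquad u^aV=V[-2a](-a).
$$
A class of degree $j$ and weight $2p$ has \emph{level} $j-p$. This is the exponent of $u$ when $q^pt^j$ is written in terms of $s$ and $u$. We call the class \emph{even} or \emph{odd} according to the parity of $p$. Thus $\{h(V)\}_\pm$ are the series of the even and odd parts.

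Let $Z$ be a $G$-variety such that $[Z/G]$ has expected dimension $d$. We write $\sH^j(Z)$ for the dual of $H_c^{2d-j}([Z/G])(d)$. This is equivariant Borel--Moore homology, and $h(\sH(Z))=H^\vee([Z/G])$. Let $Z'\subset Z$ be closed and invariant, normalized with the same $d$, and let $\iota:\sH(Z')\to\sH(Z)$ be the push-forward. Then
\begin{equation}\label{eqn:les}
h(\sH(Z-Z'))=h(\coker\iota)+t^{-1}h(\ker\iota).
\end{equation}
These groups are modules over $H^*(BG)=\QQ[\beta]$, where $\beta=-c_2$. The words \emph{torsion} and \emph{free} refer to this structure. Let $T\subset\sB\subset G$ be the diagonal and the upper triangular subgroups. By the localization theorem, $\iota[\beta^{-1}]$ is injective if $Z'^T$ is open and closed in $Z^T$, and bijective if $Z'^T=Z^T$.

The group $\Gamma=\{\pm1\}^{2g}$ acts on all our spaces by changing the signs of the $A_i,B_i$. For a character $\kappa$ of $\Gamma$, let $V_\kappa$ be the isotypic part of $V$. Put $\TT=T^{2g}$ and $\Lambda=H^*(\TT)=\Lambda(\theta_1,\ldots,\theta_{2g})$. Let $\omega\in\Lambda^2$ be the symplectic element and let $\Lambda^i_0$ be the primitive part of $\Lambda^i$. Then $h(\Lambda)=L$ and $h(\Lambda_0^i\,\QQ[\omega])=L_i$. Finally, let
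$$
R=\QQ[\alpha,\beta]\otimes\Lambda(\psi_1,\ldots,\psi_{2g}),\qquad\gamma=\sum\psi_i\psi_{i+g},
$$
where $\alpha,\psi_i,\beta$ have degrees $2,3,4$ and type $(2,2)$. Their monomials are $s^2$, $su$ and $u^2$. We use the following known results.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item \emph{(\cite{HT}, \cite[\S5.3]{HRV})} $H^*(\cM_{-\Id})^\Gamma=R/I_0$, where the generators are the K\"unneth components of the degree four class of the universal $\PGL(2,\CC)$-bundle. One has $h(R/I_0)=F_0$. A complement to $I_0$ is the sum of the spaces $\alpha^a\beta^b\gamma^c\Lambda_0^i(\psi)$ with $c\le g-i$ and
$$
a+3b+3c+2i\le3g-3\quad\text{or}\quad a+2b+2c+i\le2g-3.
$$
\item \emph{(\cite{Hi})} For $\kappa\ne1$, the Poincar\'e polynomial of $H^*(\cM_{-\Id})_\kappa$ consists of the terms of odd degree in $t^{4g-4}(1+t)^{2g-2}$.
\item \emph{(\cite{BY,Me1})} For $n=m\ge1$ and $r=0$, the Poincar\'e polynomial of $H^*(X/G)^\Gamma$ is the value at $q=1$ of $\sum_i\binom niu^iF_{n-i}$.
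\item \emph{(\cite{Me2})} For $n=m\ge1$ and $r=0$, there is a class in $\Gr^W_4H^2(X/G)^\Gamma$ whose $i$-th power maps $\Gr^W_{d-2i}H^*(X/G)^\Gamma$ isomorphically onto $\Gr^W_{d+2i}H^*(X/G)^\Gamma$, for all $i\ge0$.
\end{enumerate}
\end{thm}

The sum in (3) is the rank two expression of \cite{HLRV}. In \cite{Me1,Me2}, parts (3) and (4) are stated for $\GL(2,\CC)$. There the cohomology is $H^*(X/G)^\Gamma\otimes\Lambda$, and both statements pass to the first factor.

Grade $R$ by $\delta(\alpha)=1$, $\delta(\psi_i)=2$, $\delta(\beta)=3$. In degree $j$ and weight $2p$ we have $\delta=j-p/2$. The inequalities in (1) give two facts.
\begin{itemize}
\item[(a)] $I_0$ has no nonzero element with $\delta\le3g-3$.
\item[(b)] $R/I_0$ has levels at most $2g-2$. Its part of level $2g-2$ has series $u^{2g-2}[g]$, and $\beta^{g-1}\notin I_0$ if $g\ge1$.
\end{itemize}

\section{Stratifying the space of framed representations}\label{sec:strata}

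Let $n\ge1$ and $\lambda\in(\CC^*)^n$. We now allow $\lambda_j=\pm1$. Define
$$
Y_\lambda=\Big\{(A_i,B_i,C_j,\ell_j)\in G^{2g+n}\x(\PP^1)^n\ \Big|\ \prod[A_i,B_i]=C_1\cdots C_n,\ \ C_j|_{\ell_j}=\lambda_j\Big\}.
$$
A line is \emph{invariant} if all the matrices preserve it. Let $r(\lambda)$ be the number of $\sigma\in\{\pm1\}^n$ with $\prod\lambda_j^{\sigma_j}=1$. We call $\lambda$ \emph{generic} if $r(\lambda)=0$. In that case there are no invariant lines. Put
$$
\cN_\lambda=\{y\in Y_\lambda\mid\ell_1\text{ is not invariant}\}/\PGL(2,\CC),\qquad\cA_\lambda=H^*(\cN_\lambda).
$$
The condition says that a generator of $\ell_1$ is a cyclic vector. This is the usual stability condition for $\GL(2,\CC)$ acting on matrices together with a vector. Hence $\cN_\lambda$ is a variety with a projective map $\pi$ to $G^{2g+n}/\!/G$.

A traceless matrix orthogonal to the image of the differential of the relation commutes with all the matrices and preserves the $\ell_j$. Its eigenspace containing $\ell_1$ is invariant, so it is zero. For the same reason the action is free. So the $\cN_\lambda$ are the fibers of a smooth map $f:\cN\to(\CC^*)^n$ of relative dimension $d$.

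\begin{prop}\label{prop:local}
The rings $\cA_\lambda$ form a local system on all of $(\CC^*)^n$, underlying a variation of mixed Hodge structure.
\end{prop}

\begin{proof}
Write $C_1=\prod[A_i,B_i]\,C_n^{-1}\cdots C_2^{-1}$. Stratify $\cN$ according to the first matrix $M$ in the list $A_1,B_1,\ldots,C_2^{-1}$ that does not preserve $\ell_1$. For $z\in\CC^*$, let $P$ act by $z$ on $\ell_1$ and by $z^{-1}$ on $M^{-1}\ell_1$. Then $[P,M]$ acts on $\ell_1$ by $z^2$. Define a $\CC^*$-action on the stratum as follows.
\begin{itemize}
\item If $M=A_i$, send $(A_i,B_i)$ to $(PA_iP^{-1},B_iP^{-1})$. This multiplies $[A_i,B_i]$ on the left by $[P,M]$.
\item If $M=B_i$, send $(A_i,B_i)$ to $(A_iP,B_i)$. This multiplies $[A_i,B_i]$ on the left by $A_i[P,M]A_i^{-1}$.
\item If $M=C_j^{-1}$, send $(C_j,\ell_j)$ to $(PC_jP^{-1},P\ell_j)$. This multiplies $M$ on the left by $[P,M]$.
\end{itemize}
The line $M^{-1}\ell_1$ does not change, so these are group actions. The matrices before $M$ preserve $\ell_1$. Hence the action multiplies $\lambda_1$ by $z^2$ and fixes the other $\lambda_j$.

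Over $\Delta\x(\CC^*)^{n-1}$, with $\Delta$ a disc, each stratum is therefore a product with $\Delta$. So $Rf_!\QQ$ is there a pull-back from $(\CC^*)^{n-1}$. Over the generic locus the condition on $\ell_1$ is empty, and the argument applies to every coordinate. Thus $Rf_!\QQ$ is locally constant on that locus. Each line $\CC^*\x\{\mathrm{pt}\}$ meets the generic locus, so $Rf_!\QQ$ is locally constant everywhere. We conclude by Poincar\'e duality for $f$ and \cite{Sa}.
\end{proof}

\begin{prop}\label{prop:variant}
Let $\kappa\ne1$. The monodromy of $(\cA_\lambda)_\kappa$ around $\lambda_1=0$ has $-1$ as its only eigenvalue, and
$$
h((\cA_\lambda)_\kappa)=2^{n-1}u^N(1+s)^{2g-2}.
$$
\end{prop}

\begin{proof}
The automorphisms of the free group of rank $2g$ that fix the product of commutators act on $\cN$ over $(\CC^*)^n$. They surject onto $\mathrm{Sp}(2g,\mathbb F_2)$, so they permute the nontrivial characters transitively. We may therefore choose $\kappa$ as we like.

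On each stratum the monodromy is the action of $z=-1$. In the three cases above, this is $B_i\mapsto-B_i$, $A_i\mapsto-A_i$ and the identity. First let $\kappa$ be the product of all $2g$ signs. A stratum of the third kind is a bundle with fiber $\sB^{2g}$, on which $\Gamma$ acts by translations, so it has no $\kappa$-part. On the other strata the monodromy of the $\kappa$-part is $-1$. This proves the first claim.

Now let $\kappa$ be the product of the signs of $A_g$ and $B_g$. Conjugating this pair, move $[A_g,B_g]$ to the end of the expression for $C_1$, and stratify accordingly. Let $\cN'_\lambda$ be the closed union of the last two strata. The monodromy of the $\kappa$-part is $-1$ on these two strata and $+1$ on all the others. The first claim gives $H_c^*(\cN_\lambda)_\kappa=H_c^*(\cN'_\lambda)_\kappa$.

Take $\lambda$ general. For $j\ge2$, the class of $C_j$ meets $\sB$ in two affine lines. So $\cN_\lambda'$ has $2^{n-1}$ components, of codimension $N-1$. Each is a bundle, with fiber $\sB^{2g-2}\x\CC^{n-1}$ and connected structure group, over a space $\cN_{\lambda'}$ with $g=n=1$.

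This base is the smooth cubic surface $x^2+y^2+z^2-xyz=2+\lambda'+\lambda'^{-1}$, on which $\{\pm1\}^2$ acts by even sign changes. The three lines at infinity are stable. So the $\kappa$-part comes from $H^2$ of the projective cubic, and has type $(1,1)$. The affine cubic has Euler characteristic $6$, and each involution has two fixed points on it. Hence the $\kappa$-part has dimension $(6+2-2-2)/4=1$. Each component thus contributes $u^{N-1}\cdot u(1+s)^{2g-2}$.
\end{proof}

We also need the reducible locus. Suppose that $\lambda_1=\lambda_2\cdots\lambda_n$. Let $E_\lambda$ parametrize the points of $\cN_\lambda$ together with an invariant line $\ell'$ such that $\ell_j=\ell'$ for all $j\ge2$. Let $\phi:E_\lambda\to\cN_\lambda$ be the natural proper map, and put $x=c_1(\ell')$.

In a basis adapted to $\ell'$ and $\ell_1$, all the matrices are triangular and $C_1$ is diagonal. The remaining $N+1$ off-diagonal entries are not all zero, are defined up to scale, and satisfy one linear equation. For $n\ge2$ this equation determines the entry of $C_n$. So $E_\lambda\cong\TT\x\PP^{N-1}$ and $H^*(E_\lambda)=\Lambda[x]/(x^N)$. (If $N\le0$, then $E_\lambda$ is empty.)

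For $n=1$ and $g\ge1$, the coefficients of the equation are units times $a^2-1$, where $a$ runs over the coordinates of $\TT$. So $E_1\subset\TT\x\PP^{2g-1}$ is a smooth hypersurface. Its fibers are $\PP^{2g-2}$ over $\TT-\Gamma$ and $\PP^{2g-1}$ over $\Gamma$. Its complement is an affine bundle over $\TT-\Gamma$, and
\begin{equation}\label{eqn:punct}
h(H^*(\TT-\Gamma))=L+2^{2g}t^{-1}u^{2g}.
\end{equation}
The Gysin sequence gives
\begin{equation}\label{eqn:E}
h(H^*(E_1))=(1+u+\cdots+u^{2g-2})L+2^{2g}u^{2g-1},
\end{equation}
where the last term is the regular representation of $\Gamma$. Moreover $x^{2g-1}\ne0$, since $E_1$ contains $\PP^{2g-1}$. In all cases, then, $\Lambda[x]\to H^*(E_\lambda)^\Gamma$ is onto, it is injective in levels at most $N-1$, and $\dim\cN_\lambda-\dim E_\lambda=N-1$.

\section{Computation of the ring $\cA_\lambda^\Gamma$}\label{sec:ring}

In $H_G^*(Y_\lambda)$ we have the classes $x_j=c_1(\ell_j)$, which satisfy $x_j^2=\beta$. We write $x_S=\prod_{j\in S}x_j$. We also have the pull-backs $\psi_1,\ldots,\psi_{2g}$ of the generator of $H^3_G(G)$ under the $A_i,B_i$.

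To define $\alpha$, choose logarithms of the $\lambda_j^2$. Up to a contractible choice, they determine paths from the identity to $C_j$ in the stabilizer of $\ell_j$ in $\PGL(2,\CC)$. These paths extend the universal flat $\PGL(2,\CC)$-bundle across the punctures, as a topological bundle. Let $\alpha$ be the integral over $\Sigma$ of its class $\beta$. This class has three properties.
\begin{itemize}
\item Changing the $j$-th logarithm by $2\pi\sqrt{-1}$ changes $\alpha$ by $\int_{S^2}(x_j\pm\frac12[\mathrm{pt}])^2=\pm x_j$.
\item If $\lambda_j=\pm1$ and the logarithm is $0$, we can use the unipotent one-parameter path. It does not depend on $\ell_j$, and it is constant if $C_j$ is central.
\item On $E_\lambda$ the bundle reduces to a Borel subgroup, so its class $\beta$ is the square of a first Chern class.
\end{itemize}
Consequently, in $\Gr^WH^*(E_\lambda)$, and up to fixed nonzero factors in the last two formulas,
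\begin{equation}\label{eqn:restr}
\phi^*x_1=-x,\qquad\phi^*x_j=x\ \ (j\ge2),\qquad\phi^*\psi_i=x\theta_i,\qquad\phi^*\alpha=\omega.
\end{equation}

Let $\cU\cong\CC^2/\pm1$ be the unipotent cone. Fix $\varepsilon$ and $\lambda_1,\ldots,\lambda_m\ne\pm1$. Let $X(k,l)$ be the variety \eqref{eqn:X} with $l$ further matrices that range over $\cU$, so that now $n=m+k+l$. Put $\oX_l=X(0,l)$. By the second property, $\alpha$ is defined on the $\oX_l$, compatibly with the inclusions $\oX_{l-1}\subset\oX_l$.

Each of $Y_\lambda$ and $\oX_l$ is the fiber over $\Id$ of a map $V\to G$. Here $V$ is the rational homology manifold obtained by dropping the relation. So $\sH^j$ of the fiber is $H_G^{j+6}(V)(3)$ with supports in the fiber. Pulling back the class of $\Id\in G$ gives virtual classes $[Y_\lambda]$ and $[\oX_l]$ in $\sH^0$.

Let $n=m+l\ge1$, and let $\lambda$ be $(\lambda_1,\ldots,\lambda_m,1,\ldots,1)$ with its first entry multiplied by $\varepsilon$. Then $Y_\lambda\to\oX_l$ is a base change of $l$ copies of the Springer resolution of $\cU$. The direct image of $\QQ$ under that resolution is $\QQ_\cU\oplus\QQ_{\Id}[-2](-1)$. The second summand is the Gysin image of the exceptional curve, whose class is a nonzero multiple of $x_j$. Therefore
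\begin{equation}\label{eqn:springer}
\sH(Y_\lambda)=\bigoplus_{S\subset\{m+1,\ldots,n\}}u^{|S|}\,\sH(\oX_{l-|S|}),
\end{equation}
as modules over $\Gamma$ and $R[x_1,\ldots,x_m]$. The class $x_S[Y_\lambda]$ is a nonzero multiple of the virtual class of the summand indexed by $S$.

\begin{prop}\label{prop:ring}
There are bihomogeneous ideals $I_n\subset R$, with $h(R/I_n)=F_n$, such that for all $\lambda\in(\CC^*)^n$
$$
\cA_\lambda^\Gamma=\bigoplus_{S\subset\{1,\ldots,n\}}x_S\,R/I_{n-|S|}.
$$
The same description holds for $\Gr^W\cA_\lambda^\Gamma$, which is of balanced type. For $n\ge1$, the levels of $R/I_n$ are at most $N-1$.
\end{prop}

\begin{proof}
Take $m=0$ and $\varepsilon=-1$, and let $I_n$ be the annihilator of $[\oX_n]$ in $R$. For $n=0$ this is the ideal of Theorem \ref{thm:known}, up to rescaling the generators. The point $\lambda^0=(-1,1,\ldots,1)$ is generic, so $\sH(Y_{\lambda^0})=\cA_{\lambda^0}$. By \eqref{eqn:springer}, our classes generate the subring $\bigoplus x_SR/I_{n-|S|}$ of $\cA_{\lambda^0}^\Gamma$.

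The monodromy around $\lambda_j=0$ is a ring automorphism. It sends $\alpha$ to $\alpha\pm2x_j$ and fixes the other generators. So the ideal of relations is stable under its logarithm, a multiple of $x_j\partial_\alpha$. By Proposition \ref{prop:local}, the relations are then the same for all $\lambda$ and all choices of logarithms. Applying $x_1\partial_\alpha$ to $I_n$, we also get $\partial_\alpha I_n\subset I_{n-1}$.

Let $K_n$ be the span of the monomials in $\beta$ and the $\psi_i$ of level at most $N-1$. Restricting to $E_\lambda$ and using \eqref{eqn:restr}, we see that $K_n\cap I_n=0$. This gives a complex
\begin{equation}\label{eqn:ses}
0\to K_n\to R/I_n\xrightarrow{\ \partial_\alpha\ }R/I_{n-1}\to0,
\end{equation}
which is exact except perhaps in the middle. Since $2g\le N+1$ and $u-s^2=u(1-q)$,
$$
h(K_n)=\frac{(1+su)^{2g}}{1-u^2}-\Big\{\frac{u^NL}{1-u}\Big\}_+=F_n-s^2F_{n-1}.
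$$
By induction, $\dim R/I_n\ge F_n(1,1)$. Theorem \ref{thm:known}(3) forces equality. So \eqref{eqn:ses} is exact and our classes generate $\cA_\lambda^\Gamma$.

It follows that $\QQ\alpha=\sH^2(\oX_n)^\Gamma$ is a Hodge substructure of $\cA_{\lambda^0}$. The $x_j$ have type $(1,1)$. So if $d>0$, Theorem \ref{thm:known}(4) shows that $\alpha$ has type $(2,2)$ and is a Lefschetz class. If $d\le0$, then $\alpha=0$. Hence $I_n$ is bihomogeneous. The remaining claims follow from \eqref{eqn:ses}, fact (b) and Proposition \ref{prop:local}.
\end{proof}

\begin{prop}\label{prop:beta}
For $n\ge1$, we have $h(R/(I_n,\beta))=Q_n$.
\end{prop}

\begin{proof}
We first show that $I_n$ has no nonzero bihomogeneous element $\rho$ with $\delta(\rho)\le3g-3+n=d/2$. For $n=0$ this is fact (a). For $n\ge1$, induction gives $\partial_\alpha\rho=0$. So $\rho$ is a polynomial in $\beta$ and the $\psi_i$, of level at most $\frac23\delta(\rho)<N$. Thus $\rho\in K_n\cap I_n=0$. Hence the monomials $\alpha^a\psi_{i_1}\cdots\psi_{i_b}$ with $a+2b\le d/2$ are independent modulo $(I_n,\beta)$. Their series is $Q_n$.

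Now let $a+2b>d/2$. The monomial has weight $d+2i$, with $i=2a+2b-d/2>a$. By the Lefschetz property, it is divisible by $\alpha^{a+1}$ in the direct summand $R/I_n$ of $\cA^\Gamma_{\lambda^0}$. In any monomial of degree $j$ and weight $2p$, the exponent of $\alpha$ minus that of $\beta$ equals $3p/2-j$. So each monomial of our bidegree that is divisible by $\alpha^{a+1}$ is divisible by $\beta$. Our monomial therefore lies in $(I_n,\beta)$.
\end{proof}

\section{Computation of $H^\vee([X/G])$}\label{sec:stack}

\begin{lem}\label{lem:split}
The torsion submodule of $\sH(Y_\lambda)$ restricts isomorphically onto $\cA_\lambda$. Its $\Gamma$-invariant part is $R[x_1,\ldots,x_n]\cdot[Y_\lambda]$. The free quotient has trivial $\Gamma$-action and series $\frac12r(\lambda)\,u^{N-1}L/(1-u)$.
\end{lem}

\begin{proof}
Consider the closed locus where $\ell_1$ is invariant, and take $\ell_1$ to be the first coordinate line. For $j\ge2$, the pair $(C_j,\ell_j)$ ranges over two affine lines, according to whether $\ell_j=\ell_1$ or not. The relation determines $C_1$. The condition on its eigenvalue leaves $r(\lambda)/2$ strata of the form $G\x_\sB(\sB^{2g}\x\CC^{n-1})$. Each contributes the free module $u^{N-1}\Lambda[x_1]$. The connecting maps between these strata vanish by localization. The connecting map from $\cA_\lambda$ vanishes because $\cA_\lambda$ is torsion.

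So $\sH(Y_\lambda)\to\cA_\lambda$ is onto. Its kernel is free, has trivial $\Gamma$-action, and has the stated series. In particular, the torsion injects into $\cA_\lambda$, and it surjects onto $(\cA_\lambda)_\kappa$ for $\kappa\ne1$.

By Proposition \ref{prop:ring}, it remains to see that $[Y_\lambda]$ is torsion. Its image in $H^6_G(V)$ is pulled back from $H^6_G(G)=0$. Since $Y_\lambda^T$ is a union of components of $V^T$, localization concludes the proof.
\end{proof}

\begin{prop}\label{prop:closure}
Let $n=m+l\ge0$. The $\Gamma$-invariant torsion of $\sH(\oX_l)$ is generated by $[\oX_l]$ and equals $\bigoplus_{S\subset\{1,\ldots,m\}}x_SR/I_{n-|S|}$. For $\kappa\ne1$, the $\kappa$-part is torsion. The series $v_l$ of the $\kappa$-part and the series $w_l$ of the free quotient are
$$
v_l=2^m\langle u^N(1+s)^{2g-2}\rangle_\varepsilon,\qquad w_l=r\Big\langle\frac{u^{N-1}L}{1-u}\Big\rangle_- .
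$$
\end{prop}

\begin{proof}
The claims about torsion follow from \eqref{eqn:springer}, Proposition \ref{prop:ring} and Lemma \ref{lem:split}. Together with Proposition \ref{prop:variant}, these also give, whenever $n\ge1$,
$$
\sum_i\tbinom liu^iv_{l-i}=2^{n-1}u^N(1+s)^{2g-2},\qquad\sum_i\tbinom liu^iw_{l-i}=2^{l-1}r\,\frac{u^{N-1}L}{1-u}.
$$
The stated expressions satisfy these recursions. So only the case $m=l=0$ remains. The recursion for $l=1$ shows that $v_0$ has the single level $2g-2$. It is thus determined by its Poincar\'e polynomial, and Theorem \ref{thm:known}(2) settles the case $\varepsilon=-1$.

Let $\varepsilon=1$. By localization, $u^3$ times the free quotient embeds in $H_G^*(G^{2g}\x\cU^l)=\QQ[\beta]\otimes\Lambda(\psi)$, which is even. So $w_0$ and $w_1$ are odd. The identity $w_1+uw_0=u^{2g-2}L/(1-u)$ then determines $w_0$.

For $v_0$ we use the Springer action. The map
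$$
\{(C,\ell)\in G\x\PP^1\mid C\ell=\ell\}\to\{(C,z)\mid\tr C=z+z^{-1}\}
$$
is a small resolution. So the direct image of $\QQ$ is equivariant for $z\mapsto z^{-1}$. By base change, the local system $H^*_c([Y_z/G])_\kappa=H_c^*(\cN_z)_\kappa$ on $\CC^*$ is equivariant too, and so is its dual. At $z=\pm1$ we obtain involutions $\tau_\pm$. Their $(+1)$- and $(-1)$-eigenspaces are the two summands of \eqref{eqn:springer}.

Identify the two stalks along a half circle. Then $\tau_+\tau_-$ is the monodromy. By Proposition \ref{prop:variant}, it equals $-M$ with $M$ unipotent. Since $\tau_-M\tau_-=M^{-1}$, we get $\tau_+=-M^{1/2}\tau_-M^{-1/2}$. Thus the dimensions of the two eigenspaces are interchanged, in each degree. This gives $v_0$ for $\varepsilon=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stack}]
The case $k=0$ is Proposition \ref{prop:closure}. Next, $X(1,l)=\oX_{l+1}-\oX_l$. Put $n=m+l+1$ and consider $\iota:u^2\sH(\oX_l)\to\sH(\oX_{l+1})$.
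\begin{itemize}
\item The class of the vertex of $\cU=\CC^2/\pm1$ is a nonzero multiple of $\beta$. So on the invariant torsion, $\iota$ is, up to a scalar, the sum of the maps $\beta:R/I_{n-1-|S|}\to R/I_{n-|S|}$. By Proposition \ref{prop:beta}, the summand indexed by $S$ contributes $u^{|S|}\Phi_{n-|S|}$ to \eqref{eqn:les}.
\item For $\kappa\ne1$, the source has level $N+1$ and the target has level $N$. So $\iota$ vanishes there, and the contribution is $v_{l+1}+su\,v_l$.
\item On the free quotients $\iota$ is injective, by localization. The contribution is $w_{l+1}-u^2w_l=r\langle u^{N-1}L\rangle_-$.
\end{itemize}
By the snake lemma these contributions add up. We obtain the second formula of the theorem for $X(1,l)$, with $k=1$ and with $n$ counting all the punctures.

Now let $k\ge1$. In $X(k,l+1)$, let $C$ be the last of the $k$ Jordan matrices and let $C'\in\cU$ be the next matrix. The locus $C'=\Id$ is $X(k,l)$, and its complement is $X(k+1,l)$. This locus lies in the closed set
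$$
\{C'=C^z\text{ for some }z\in[0,\infty)\}.
$$
Using $CC'$ and $z$ as coordinates, that set is equivariantly homeomorphic to $X(k,l)\x[0,\infty)$, which has no Borel--Moore homology. So $\iota=0$, and \eqref{eqn:les} gives
$$
h(\sH(X(k+1,l)))=h(\sH(X(k,l+1)))+su\;h(\sH(X(k,l))).
$$
The formula for all $X(k,l)$ follows by induction on $k$. Finally, take $l=0$.
\end{proof}

The first four formulas of Theorem \ref{thm:main} are special cases, with $n\le1$.

\section{Computation of $H^\vee(\cM)$ and $H(\cM)$}\label{sec:sing}

We consider two situations.
\begin{itemize}
\item[(I)] $n=1$, $\lambda=1$ and $g\ge2$.
\item[(II)] All $\lambda_j\ne\pm1$, $r(\lambda)>0$ and $N\ge2$.
\end{itemize}
Let $\phi:E\to\cN_\lambda$ parametrize points together with an invariant line $\ell'$. In case (I), $E=E_1$. In case (II), $\ell'$ is the second eigenline of $C_1$, so $\phi$ is injective. There $E$ has one component $\TT\x\PP^{N-1}$ for each $\sigma$ with $\sigma_1=-1$ and $\prod\lambda_j^{\sigma_j}=1$. Each component has the form $E_\lambda$ after inverting some of $\lambda_2,\ldots,\lambda_n$, which does not change $\cN_\lambda$.

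\begin{lem}\label{lem:gysin}
The Gysin map $\phi_*:H^*(E)\to\cA_\lambda$, which multiplies monomials by $u^{N-1}$, is injective in level $0$ and vanishes in levels at least $2$. The image of level $1$ has series $u^N[g]$.
\end{lem}

\begin{proof}
The projective map $\pi$ is semismall, as we now check. Over the irreducible locus its fibers are points, except in case (I), where they are lines over the codimension two locus $C_1=\Id$. The reducible locus has codimension $2N-2$ and fibers of dimension $N-1$. The only exceptions are the $2^{2g}$ central points in case (I), whose fibers have dimension $2g-1\le d/2$. So $R\pi_*\QQ[d]$ is a semisimple perverse sheaf \cite{dCM}.

Let $\nu$ be the finite map from the tori underlying $E$ onto the reducible locus. In level $0$, the map $\phi_*$ is induced by a morphism of perverse sheaves $\nu_*\QQ[2g]\to R\pi_*\QQ[d]$. At a general reducible point, it sends the sheets of $\nu$ to the fundamental classes of distinct components of the fiber of $\pi$. So it is generically injective. Its source is an intersection complex, so it is injective, and hence split. This proves the first claim.

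By Propositions \ref{prop:variant} and \ref{prop:ring} and fact (b), $\cA_\lambda$ has levels at most $N$. This proves the second claim. Moreover, the level $N$ part of $\cA_\lambda^\Gamma$ is $x_1\cdots x_n$ times the level $2g-2$ part of $R/I_0$. It has series $u^N[g]$, so we may assume $g\ge1$. By the Lefschetz property, it has the basis $\alpha^ax_1\cdots x_n\beta^{g-1}$, $0\le a<g$. The image of $\phi_*$ is an ideal. It therefore suffices to prove that $x_1\phi_*[E_\lambda]\ne0$, since this class is a multiple of $x_1\cdots x_n\beta^{g-1}$.

For one puncture, $\phi_*[E_1]\ne0$. For $g\ge2$ this is the first claim, and for $g=1$ it holds because $\phi$ is a finite map of surfaces. By its degree and weight, $\phi_*[E_1]$ is a multiple of $\beta^{g-1}$. So $x_1\phi_*[E_1]\ne0$.

For $n\ge2$, the class $x_1\phi_*[E_\lambda]$ is flat along the connected set $\lambda_1=\lambda_2\cdots\lambda_n$. So we may take $\lambda=(1,\ldots,1)$. The locus $C_2=\cdots=C_n=\Id$ is a $(\PP^1)^{n-1}$-bundle over the one-puncture space $\cN_1$. Its preimage in $E_\lambda$ is the irreducible variety $E_1$, of the expected codimension $n-1$. Restricting to this locus and pushing down to $\cN_1$ sends our class to a positive multiple of $x_1\phi_*[E_1]\ne0$.
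\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Absorb $\varepsilon$ into $\lambda_1$, so that we are in case (II). The map $\pi:\cN_\lambda\to\cM$ is an isomorphism outside $E$. It projects $E$ onto the reducible locus $\cM^{red}$, which consists of $r/2$ disjoint tori. Also, $h(\cA_\lambda)=\Theta_m$.

Consider the Borel--Moore Mayer--Vietoris sequence of this modification. The level $N-1$ part of $H^*(E)$ maps isomorphically onto the homology of $\cM^{red}$, and the lower levels map to zero. So $H^\vee(\cM)=h(\coker)+t^{-1}h(\ker)$, for the restriction of $\phi_*$ to the levels $0,\ldots,N-2$. Lemma \ref{lem:gysin} gives the first formula.

In ordinary cohomology, $H^*(\cM^{red})$ is the level $0$ part of $H^*(E)$. So $H(\cM)=h(\ker)+t\,h(\coker)$, for the restriction from $\cA_\lambda$ to the levels $1,\ldots,N-1$ of $H^*(E)$. Only $\cA_\lambda^\Gamma$ has a nonzero image. On the component $\sigma$, the class $x_j$ restricts to $\sigma_jx$, and $\alpha,\psi_i$ restrict as in \eqref{eqn:restr}.

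Let $P_a$ be the space of functions on the set of these $\sigma$ given by forms of degree $a$. Then $\dim P_a=\eta(a)$, and $P_a\subset P_{a+1}$ because $\sigma_1$ is constant. The image in level $j$ is
$$
x^j\sum_i\Lambda^i\,\QQ[\omega]\otimes P_{j-i}=x^j\bigoplus_i\Lambda^i_0\,\QQ[\omega]\otimes P_{j-i}.
$$
The cokernel in that level has series $\sum_i(r/2-\eta(j-i))u^jL_i$. This gives the second formula.
\end{proof}

\section{Computation of $H^\vee(\cM_{\Id})$}\label{sec:comp}

Let $g\ge2$ and $X=\{\prod[A_i,B_i]=\Id\}$. Let $X^{red}$ and $X^{irr}$ be its reducible and irreducible loci. In this section all the groups $\sH$ are normalized with $d=6g-6$. By Proposition \ref{prop:closure}, the even part of $\sH(X)$ is its torsion. It has series $\Theta$ and levels at most $2g-2$. The odd part is free, with series $w_0=\{u^{2g-3}L/(1-u)\}_-$.

\begin{lem}\label{lem:red}
We have
$$
h(\sH(X^{red}))=w_0+\sum_{j=2g-3}^{4g-6}\{u^jL\}_++2^{2g}u^{4g-4}.
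$$
The map $\iota:\sH(X^{red})\to\sH(X)$ is bijective on the odd parts. The image of the even part has series $\{u^{2g-3}L\}_++u^{2g-2}[g]$.
\end{lem}

\begin{proof}
Let $\tX=G\x_\sB(X\cap\sB^{2g})$ parametrize the representations together with an invariant line. The hypersurface $X\cap\sB^{2g}$ is given by the equation of $E_1$, and its class is a nonzero multiple of $x$. The equivariant cohomology of its complement in $\sB^{2g}$ is $H^*(\TT-\Gamma)$. By \eqref{eqn:punct},
$$
\sH(\tX)=u^{2g-3}\Lambda[x]\oplus u^{4g-4}\QQ[\Gamma],
$$
where the first summand is generated by $[\tX]$.

A fiber $F$ of the proper map $\tX\to X^{red}$ is one point, two points or $\PP^1$. In each case the sequence
$$
0\to\QQ\to H^*(F)\xrightarrow{\ p_1^*-p_2^*\ }H^*(F\x F)^{\mathrm{sgn}}\to0
$$
is exact, where $\mathrm{sgn}$ denotes the part that is anti-invariant under the swap. So the corresponding direct images on $X^{red}$ form a distinguished triangle. The diagonal of $\tX\x_X\tX$ does not contribute to the anti-invariant part, and its complement is $G/T\x\TT$. We obtain a long exact sequence
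$$
\cdots\to u^{4g-5}\Lambda[x]^{odd}\to\sH(\tX)\to\sH(X^{red})\to\cdots.
$$
The three terms have ranks $2^{2g}$, $2^{2g+1}$ and $2^{2g}$ over $\QQ[\beta]$, the last one by localization. Since the first term is free, the first map is injective, and the second is therefore onto. This gives the series.

It also shows that the odd part of $\sH(X^{red})$ is that of $\sH(\tX)$, which is free. So $\iota$ is injective on it by localization, and bijective since both odd parts have series $w_0$.

By \eqref{eqn:springer} and Lemma \ref{lem:split}, $u$ times the torsion of $\sH(X)$ embeds in $\cA_1$. The embedding is given by pulling back to the divisor $D=\{C_1=\Id\}\subset\cN_1$ and pushing forward. The base change of $[\tX/G]$ to $D$ is $E_1$. So for odd $a\in\Lambda[x]$, the class $a[\tX]$ is sent to $\phi_*a$. The summand $u^{4g-4}\QQ[\Gamma]$ maps to zero because of its level. Lemma \ref{lem:gysin}, with $N=2g-1$, now gives the image.
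\end{proof}

Since $\cM_{\Id}^{irr}=X^{irr}/G$, equation \eqref{eqn:les} yields
\begin{equation}\label{eqn:irr}
\begin{split}
H^\vee(\cM^{irr}_{\Id})={}&\Theta-\{u^{2g-3}L\}_+-(1+t^{-1})u^{2g-2}[g]\\
&+t^{-1}\Big(2^{2g}u^{4g-4}+\sum_{j=2g-2}^{4g-6}\{u^jL\}_+\Big).
\end{split}
\end{equation}
The complement of $\cM^{irr}_{\Id}$ is $\cM_{\Id}^{red}=\TT/\mathbb Z_2$, whose Borel--Moore homology has series $\{u^{4g-6}L\}_+$. Let $b$ be the series of the image of the boundary map into this homology. Then
\begin{equation}\label{eqn:b}
H^\vee(\cM_{\Id})=H^\vee(\cM^{irr}_{\Id})+\{u^{4g-6}L\}_+-(1+t^{-1})\,b.
\end{equation}

To find $b$, we compare the stack with its coarse space. Let $\tau$ be the following operation: pull back along the smooth map $D\to[X/\PGL(2,\CC)]$, multiply by $x_1$, and push forward along the proper map $D\to\cM_{\Id}$. It preserves bidegrees. It maps the long exact sequence of $X^{red}\subset X$ to that of $\cM^{red}_{\Id}\subset\cM_{\Id}$. Over the irreducible locus $D$ is a $\PP^1$-bundle, so $\tau=\pm1$ there. Hence $b=h(\tau(\ker\iota))$.

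The general fiber of $E_1\to\TT$ is $\PP^{2g-2}$. So for $\theta\in\Lambda^{even}$, the class $\tau(x^{2g-3}\theta[\tX])$ is a nonzero multiple of $\theta[\cM^{red}_{\Id}]$. Thus $\tau$ identifies the even part of level $4g-6$ of $\sH(X^{red})$ with the homology of $\cM^{red}_{\Id}$.

If $g\ge3$, then $4g-6>2g-2$. This part then lies in $\ker\iota$, and $b=\{u^{4g-6}L\}_+$. If $g=2$, Lemma \ref{lem:red} gives $b=\{u^2L\}_+-u^2[2]$. Substituting these values and \eqref{eqn:irr} into \eqref{eqn:b}, we get the formula for $H^\vee(\cM_{\Id})$ in Theorem \ref{thm:main}.

\section{Computation of $H(\cM_{\Id})$}\label{sec:ord}

We keep the notation of Section \ref{sec:comp}. Let $\cS\subset\Lambda[x]=H_T^*(\TT)$ be the subring generated by $x$, $\omega$ and the $x\theta_i$. Explicitly,
$$
\cS=\bigoplus_{j\ge i}x^j\Lambda_0^i\,\QQ[\omega].
$$

\begin{lem}\label{lem:equiv}
The restriction $H_G^*(X)\to H_T^*(\TT)$ has image $\cS^{even}$, and
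$$
h(H_G^*(X))=\Theta+\Big\{\frac{u^{2g-2}L}{1-u}\Big\}_+-2^{2g}u^{2g-2}.
$$
\end{lem}

\begin{proof}
Write $Y_1=G\x_\sB Y'$, where $Y'\subset G^{2g}$ is the locus where $\prod[A_i,B_i]$ is upper unitriangular. The torus $T$ acts on $G^{2g}$ with fixed locus $\TT$ and attracting set $\sB^{2g}\subset Y'$. The repelling set meets $Y'$ in the set $X^-$ of lower triangular points of $X$. Braden's theorem \cite{Br}, applied to the sheaf $\QQ_{Y'}$, says that restriction gives an isomorphism
$$
H^*(Y',Y'-\sB^{2g})\cong H^*(X^-,X^--\TT).
$$
The same then holds $T$-equivariantly. Now $X^-$ retracts onto $\TT$, and $(X^--\TT)/T=E_1$. So there is a long exact sequence
\begin{equation}\label{eqn:MV}
\cdots\to H_G^*(Y_1)\to\cA_1\oplus\Lambda[x]\to H^*(E_1)\to\cdots.
\end{equation}

We claim that the last map is onto. We know that $\Lambda[x]$ surjects onto the invariant part. For $\kappa\ne1$, the space $H^*(E_1)_\kappa$ is a line. So it is enough to find a class in $(\cA_1)_\kappa$ with nonzero degree on a fiber $\PP^{2g-1}\subset E_1$. By symmetry, we may take $\kappa$ and $\cN_1'$ as in the second part of the proof of Proposition \ref{prop:variant}.

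In genus one, the generically finite map $\pi$ contracts four disjoint curves in the surface $\cN_1$, namely the fibers over the central points. They have negative self-intersection. Take their sum weighted by $\kappa$, pull it back to $\cN_1'$, and push it forward to $\cN_1$. The subvariety $\cN_1'$ is cut out by $2g-2$ off-diagonal entries. So it meets $\PP^{2g-1}$ transversally in a line, which maps isomorphically onto one of the four curves. The degree is therefore nonzero, and the claim follows.

Thus \eqref{eqn:MV} is short exact. By \eqref{eqn:E},
\begin{equation}\label{eqn:Y1}
h(H_G^*(Y_1))=h(\cA_1)+\frac{u^{2g-1}L}{1-u}-2^{2g}u^{2g-1}.
\end{equation}
The kernel of $\Lambda[x]\to H^*(E_1)$ lies in $x^{2g-1}\Lambda[x]\subset\cS$. By Proposition \ref{prop:ring} and \eqref{eqn:restr}, the image of $H_G^*(Y_1)$ in $\Lambda[x]$ is therefore $\cS$.

As in \eqref{eqn:springer}, proper base change gives $H_G^*(Y_1)=H_G^*(\oX_1)\oplus uH_G^*(X)$. We show that these summands are the even and the odd part, by looking at their images in \eqref{eqn:MV}. The map to $\cA_1$ is cap product with the torsion class $[Y_1]$, followed by the isomorphism of Lemma \ref{lem:split}. It sends the two summands into the torsion of the two summands of \eqref{eqn:springer}. By Proposition \ref{prop:closure}, these are even and odd respectively. In $\Lambda[x]$, the first summand restricts to Weyl invariants, which are the even classes. The second restricts to $x$ times the image of $H_G^*(X)$, which is odd.

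Taking odd parts in \eqref{eqn:Y1} now gives the series. The image follows from $\cS^{odd}=x\,\cS^{even}$.
\end{proof}

By Luna's slice theorem, the direct images of $\QQ$ from $[X/G]$ and from $[X^{red}/G]$ have the same stalk at each point of $\cM^{red}_{\Id}$. This stalk is the cohomology of the classifying space of the stabilizer of the closed orbit. The quotient of $\TT$ by the normalizer of $T$ gives the same stalks. Hence $H^*_G(X^{red})=\Lambda[x]^{even}$, and there is a long exact sequence
$$
\cdots\to H^*(\cM_{\Id})\to H^*_G(X)\oplus\Lambda^{even}\to\Lambda[x]^{even}\to\cdots.
$$
By Lemma \ref{lem:equiv}, the cokernel of the last map has series $c=\sum_{0<j<i\le g}\{u^jL_i\}_+$. Therefore
$$
H(\cM_{\Id})=h(H^*_G(X))+\{L\}_+-\Big\{\frac{L}{1-u}\Big\}_++(1+t)\,c .
$$
This is the last formula of Theorem \ref{thm:main}, whose proof is now complete.

\section{Topological consequences}\label{sec:top}

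Setting $q=1$ gives the Betti numbers. For example, in genus two the Poincar\'e polynomials in the Jordan cases are
\begin{align*}
P_t(\cM_{J_+})&=1+t^2+4t^3+t^4+8t^5+11t^6+54t^7+5t^8+17t^9,\\
P_t(\cM_{J_-})&=1+t^2+4t^3+t^4+4t^5+26t^6+5t^7+50t^8+2t^9.
\end{align*}

\begin{cor}
For every $g\ge1$, we have $H^{6g-3}(\cM_{J_\pm})\ne0$. In particular, $\cM_{J_+}$ and $\cM_{J_-}$ are not affine.
\end{cor}

\begin{proof}
The ring $R/I_1$ embeds in the cohomology of the affine variety $\cM_{\xi_\lambda}$, so it vanishes above degree $6g-4$. Hence the nonzero class $\alpha^{3g-3}$ lies in the kernel of $\beta:R/I_0\to R/I_1$. By \eqref{eqn:les}, it contributes in degree $6g-3$, which exceeds $\dim\cM_{J_\pm}=6g-4$.
\end{proof}

\begin{cor}
In every genus there are two $\SL(2,\CC)$-character varieties with six regular semisimple punctures that have the same compactly supported mixed Hodge numbers and different second Betti numbers.
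\end{cor}

\begin{proof}
Let $a,b,c\in\CC^*$ be multiplicatively independent, and let $\varepsilon=1$. Take the eigenvalues $(a,a,b,b,c,c)$ and $(a,a,a,a,b,a^2b)$. Both have $r=8$, so Theorem \ref{thm:sing} gives the same $H^\vee$. The sign vectors span spaces of dimension $\eta(1)=3$ and $\eta(1)=4$, respectively. The same theorem gives $b_2=7-\eta(1)$.
\end{proof}

\end{document}
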